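# Approximating Cutwidth and Linear Arrangement Faster than $2^n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cutwidth and Optimal Linear Arrangement ask for an ordering of the $n$ vertices of a graph that minimizes, respectively, the largest cut and the sum of the cuts between a prefix and its complement. Both can be solved in time $2^n\cdot n^{O(1)}$. Bentert, Fomin, Inamdar and Saurabh (ITCS 2025) asked whether vertex ordering problems admit $(1+\varepsilon)$-approximations in time $O((2-\delta)^n)$. They gave one for Feedback Arc Set and left cutwidth and linear arrangement open. We answer their question for both problems, on directed graphs with arbitrary nonnegative weights, by a deterministic algorithm running in time $O^\star(2^{(1-\Omega(\varepsilon))n})$. For undirected graphs we obtain $(1+\varepsilon)$-approximations in subexponential time $O^\star(2^{O(n/(\varepsilon^3\log\log n))})$. Only the second result uses the recent subexponential algorithms for satisfiability.

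## 1 Introduction

Vertex ordering problems ask to place the vertices of a graph on a line so that some cost is small. They arise in circuit layout, scheduling and ranking, and most of them are NP-hard.

Let $G$ be a digraph on a set $V$ of $n$ vertices, with nonnegative integer arc weights. Write $w(A,B)$ for the total weight of the arcs from $A$ to $B$, and let $f(S)=w(V\setminus S,S)$. For an ordering $\pi=(v_1,\dots,v_n)$ with *prefixes* $P_i=\{v_1,\dots,v_i\}$, $0\le i\le n$, define
$$\mathrm{cw}(\pi)=\max_i f(P_i),\qquad \mathrm{la}(\pi)=\sum_i f(P_i),\qquad \mathrm{fas}(\pi)=\sum_{i\ge1} w(v_i,P_{i-1}).$$

> **Directed Cutwidth / Directed Optimal Linear Arrangement / Feedback Arc Set**
> **Input:** A weighted digraph $G$.
> **Output:** An ordering $\pi$ minimizing $\mathrm{cw}(\pi)$ / $\mathrm{la}(\pi)$ / $\mathrm{fas}(\pi)$.

The undirected problems Cutwidth and Optimal Linear Arrangement are the special cases in which each edge is replaced by two opposite arcs.

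Dynamic programming over subsets solves all these problems in time $O^\star(2^n)$ [6, 10], where $O^\star$ hides factors polynomial in the input length. Whether the base 2 can be lowered is a long-standing question (see [5, 7]). Bentert et al. [5] proposed a relaxation: is there, for every $\varepsilon>0$, a $(1+\varepsilon)$-approximation running in time $O((2-\delta)^n)$ for some $\delta>0$? They answered it for Feedback Arc Set. For the other problems, the ratios they reached below $2^n$ time on unweighted inputs are:

- $2$ for Directed Cutwidth;
- $1.5+\varepsilon$ for Optimal Linear Arrangement;
- $2+\varepsilon$ for Directed Optimal Linear Arrangement.

We know of no later improvement. The remaining problem in their study, Directed Pathwidth, has an exact $O(1.89^n)$-time algorithm [12].

Two recent preprints [2, 14] refute the Exponential Time Hypothesis, and Koana, Kumabe and Nederlof [13] derived from them subexponential algorithms for $k$-Set Cover and Hamiltonicity. These results do not directly apply here. An ordering takes about $n\log n$ bits to write down, and the new algorithms save only a factor $\sqrt{\log n}$ in the exponent.

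**Our Results.** We give a deterministic $(1+\varepsilon)$-approximation for Directed Cutwidth, Directed Optimal Linear Arrangement and Feedback Arc Set that runs in time $O^\star(2^{(1-10^{-8}\varepsilon)n})$ (Theorem 4.3). This settles the question of [5] for all the problems left open there. For Feedback Arc Set it makes the saving linear in $\varepsilon$, whereas the saving in [5] shrinks in each of about $1/\varepsilon$ rounds of bootstrapping.

For weighted undirected graphs, we give $(1+\varepsilon)$-approximations for Cutwidth and Optimal Linear Arrangement in time $O^\star(2^{O(n/(\varepsilon^3\log\log n))})$ (Theorem 5.4). In particular, ratio $1+o(1)$ is achievable in time $O^\star(2^{o(n)})$.

Our approach shares its outline, a restricted dynamic program and a case analysis, with the Path Contraction algorithm of Agrawal, Fomin, Lokshtanov, Saurabh and Tale [1]. They run a dynamic program only over connected sets with small neighborhoods, which are few by a lemma of Fomin and Villanger [9]. Solutions that escape this table are shown to have another special form, and one of their subroutines searches for a solution in which no vertex can be moved.

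Prefixes of an ordering need not be connected or have small neighborhoods; our condition on them concerns weights. A vertex of a prefix is *anchored* if it sends much weight into the prefix, compared with the cut. Sets with many anchored vertices are few, and can be listed by branching in the manner of [9]. Vertices that are not anchored are cheap to move, and moving some of them takes the ordering away from most sets of size about $n/2$.

For undirected graphs we use the same idea at many cuts at once. We cut an optimal ordering into blocks so that few heavy edges are split. The connected pieces of heavy edges are then determined by their small boundary, which we guess. The remaining task depends only on the block of each piece, and is short enough for a satisfiability algorithm.

We also borrow three other ideas. Restricting the dynamic program to selected prefixes, justified by moving vertices, appears in [8, 12]. Sparsifiers were used for exponential-time approximation in [11]. Our choice of blocks is a shifting argument in the spirit of Baker [3].

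## 2 Preliminaries

Logarithms are to base 2, graphs have no loops, and $0<\varepsilon\le1$. The following bounds are standard.

**Observation 2.1.** An $s$-element set has at most $2^se^{-2x^2s}$ subsets of size at most $(\frac12-x)s$, for $x\ge 0$. The same holds for size at least $(\frac12+x)s$. It has at most $2^{0.081s}$ subsets of size at most $s/100$.

**Proposition 2.2** (see [6, 8]). Given a list $\mathcal P$ of subsets of $V$ and one of the objectives cw, la, fas, we can find in time $O^\star(|\mathcal P|)$ a best ordering among those whose prefixes all lie in $\mathcal P$, if there is one.

*Proof.* Set $\Gamma[\emptyset]=0$ and all other entries to $\infty$. Process the sets $P\in\mathcal P$ by increasing size. For each $v\notin P$ with $P'=P\cup\{v\}\in\mathcal P$, the candidate value for $\Gamma[P']$ is $\max\{\Gamma[P],f(P')\}$, $\Gamma[P]+f(P')$ or $\Gamma[P]+w(v,P)$, according to the objective. Keep the smallest candidate, and trace back from $V$. ∎

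The next two results are used only in Section 5.

**Proposition 2.3** ([4]). Given a weighted undirected graph with cut function $f$, one can compute deterministically in polynomial time a reweighted subgraph with $O(n/\varepsilon^2)$ edges whose cut function $f'$ satisfies $f(S)\le f'(S)\le(1+\varepsilon)f(S)$ for all $S$.

**Proposition 2.4** ([13, Theorem 2.2], derived there from the preprints [2, 14]). Consider a system of constraints on $N$ Boolean variables. Suppose that each constraint reads at most $N^{9/10}$ variables and can be evaluated in time $N^{O(1)}$, and that the numbers of variables read by the constraints sum to $O(N)$. Then satisfiability can be decided deterministically in time $2^{O(N/\sqrt{\log N})}$.

## 3 Cohesive Sets

In this section we introduce cohesive sets, and show how to list them. For $S\subseteq V$, let $\varphi(S)$ be the least power of two that is at least $f(S)$, or $0$ if $f(S)=0$. Thus $f(S)\le\varphi(S)\le2f(S)$.

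**Definition 3.1.** A vertex $v\in S$ is *anchored in $S$* if $w(v,S)>200\,\varphi(S)/n$. The set $S$ is *cohesive* if at least $0.4n$ vertices are anchored in it.

Few vertices outside $S$ can send much weight into $S$. So once part of $S$ is known, a vertex that sends much weight into that part is almost always in $S$, and we need not branch on it.

**Lemma 3.2.** In time $O^\star(2^{0.881n})$ we can compute a list of subsets of $V$ that contains every cohesive set.

*Proof.* Fix a numbering of $V$. We run one scan for every choice of:

- a value $\varphi$ that is $0$ or a power of two not exceeding $2w(V,V)$;
- a direction, increasing or decreasing;
- a set $E\subseteq V$ of size at most $n/100$;
- a string of $\lfloor0.8n\rfloor$ bits.

The scan starts with $T=\emptyset$ and visits the vertices in the chosen direction. It *flags* the current vertex $v$ if $w(v,T)>100\varphi/n$. A flagged vertex is added to $T$ unless it lies in $E$. For an unflagged vertex, the next bit of the string decides whether it is added, and the scan aborts if no bit is left. At the end, $T$ is put on the list. By Observation 2.1 there are $O^\star(2^{0.081n+0.8n})$ scans.

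Let $S$ be cohesive and let $\varphi=\varphi(S)$. For a given direction, call a vertex *marked* if it sends weight more than $100\varphi/n$ to the vertices of $S$ visited before it. Every anchored vertex is marked in at least one direction. Hence in some direction at most $0.8n$ vertices are unmarked.

Fix this direction, and let $E$ be the set of marked vertices outside $S$. Since $\sum_{v\notin S}w(v,S)=f(S)\le\varphi$, we have $|E|\le n/100$. (If $\varphi=0$, then $E$ is empty.) Let the string record which unmarked vertices lie in $S$. By induction along the scan, $T$ is always the visited part of $S$, and the flagged vertices are exactly the marked ones. So this scan outputs $S$. ∎

## 4 Approximation Scheme for Directed Graphs

We apply Proposition 2.2 to one family of sets, which serves all three objectives. Let $q=\lceil5\cdot10^5/\varepsilon\rceil$, and assume for now that $n\ge q$. Partition $V$ into sets $Y_1,\dots,Y_q$ whose sizes differ by at most one, so that $n/(2q)\le|Y_a|\le2n/q$ for every $a$. The family $\mathcal P$ consists of three kinds of sets.

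**Unbalanced sets.** These are the sets of size at most $0.498n$ or at least $0.502n$.

**Near-cohesive sets.** These are the sets $S\setminus M$, where $S$ is on the list of Lemma 3.2 and $|M|\le n/100$.

**Skewed sets.** These are the sets $P$ with $|P\cap Y_a|\le0.4|Y_a|$ for some $a$.

An ordering with a cohesive prefix just past the middle crosses the middle through near-cohesive sets. Any other ordering can be modified to cross it through skewed sets. We first bound the cost of the modification.

### 4.1 Moving Vertices

**Lemma 4.1.** Let $S$ be a prefix of an ordering $\pi$, let $X\subseteq S$, and let $\Delta=w(X,S)$. Let $\pi'$ list $S\setminus X$, then $X$, then $V\setminus S$, each in the order of $\pi$. Then
$$\mathrm{cw}(\pi')\le\mathrm{cw}(\pi)+\Delta,\qquad \mathrm{fas}(\pi')\le\mathrm{fas}(\pi)+\Delta,\qquad \mathrm{la}(\pi')\le\mathrm{la}(\pi)+n\Delta+|X|f(S).$$

*Proof.* Let $P\subseteq S$ and $X'\subseteq X$. An arc entering $P\setminus X'$ starts in $V\setminus P$ or in $X'$. Therefore
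$$f(P\setminus X')\le f(P)+\Delta.\tag{1}$$
Let $P_v$ be the prefix of $\pi$ ending with $v$. The prefix of $\pi'$ ending with $v$ is:

- $P_v\setminus X$, if $v\in S\setminus X$;
- $S\setminus X'$ for some $X'\subseteq X$, if $v\in X$;
- $P_v$, if $v\notin S$.

Applying (1) and taking the maximum or the sum over $v$ gives the bounds for cw and la. An arc that points backward in $\pi'$ but not in $\pi$ goes from $X$ to $S$, which gives the bound for fas. ∎

**Lemma 4.2.** For every ordering $\pi$ there is an ordering $\pi'$ with all prefixes in $\mathcal P$ such that each of cw, la and fas is at most $1+\varepsilon$ times its value on $\pi$.

*Proof.* At least $0.004n-1\ge n/500$ prefixes of $\pi$ have size between $0.504n$ and $0.508n$. Let $S$ minimize $f$ among them. Then
$$f(S)\le\mathrm{cw}(\pi),\qquad f(S)\le\mathrm{fas}(\pi),\qquad f(S)\le500\,\mathrm{la}(\pi)/n.\tag{2}$$

**Case 1:** $S$ is cohesive. A prefix of $\pi$ that is not unbalanced is contained in $S$ and misses at most $0.508n-0.498n=n/100$ of its vertices. It is therefore near-cohesive, and we take $\pi'=\pi$.

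**Case 2:** $S$ is not cohesive. By averaging, some $Y_a$ contains fewer than $0.4|Y_a|$ vertices anchored in $S$. Let $X$ be the set of vertices of $Y_a\cap S$ that are not anchored in $S$, and let $\pi'$ be as in Lemma 4.1.

A prefix of $\pi'$ contained in $S\setminus X$ meets $Y_a$ only in anchored vertices, so it is skewed. Every other prefix has size at least $|S|-|X|\ge0.504n-2n/q\ge0.502n$, so it is unbalanced.

Each $v\in X$ has $w(v,S)\le400f(S)/n$, and $|X|\le2n/q$. Hence $\Delta\le800f(S)/q$. By Lemma 4.1 and (2), cw and fas grow by a factor of at most $1+800/q$. The value la grows by at most $802\,nf(S)/q\le401000\,\mathrm{la}(\pi)/q$. The choice of $q$ completes the proof. ∎

### 4.2 The Algorithm

**Theorem 4.3.** Directed Cutwidth, Directed Optimal Linear Arrangement and Feedback Arc Set admit deterministic $(1+\varepsilon)$-approximations running in time $O^\star(2^{(1-10^{-8}\varepsilon)n})$.

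*Proof.* If $n<q$, then $\varepsilon n\le10^6$, and the exact $O^\star(2^n)$-time algorithm meets the bound. Otherwise we list $\mathcal P$ and apply Proposition 2.2. The ratio follows from Lemma 4.2, applied to an optimal ordering.

By Observation 2.1 and Lemma 3.2, there are:

- at most $2^{n+1}e^{-8n/10^6}$ unbalanced sets;
- $O^\star(2^{0.962n})$ near-cohesive sets;
- at most $q\,2^ne^{-n/(100q)}$ skewed sets.

Each kind can be listed within its bound, up to polynomial factors. Since $q\le\min\{n,10^6/\varepsilon\}$, all three bounds are $O^\star(2^{(1-10^{-8}\varepsilon)n})$. ∎

## 5 Subexponential Scheme for Undirected Graphs

In this section $G$ is undirected, $f(S)$ is the weight of the edges with exactly one end in $S$, and the objective is cw or la. We compute a $(1+\varepsilon)^3$-approximation, which suffices after dividing $\varepsilon$ by 7. We assume that $G$ has an edge, that $n$ exceeds a large constant, and that $\varepsilon^3\log\log n\ge1$. In the other cases the exact algorithm is fast enough.

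First apply Proposition 2.3. The new graph has $m\le Dn$ edges, where $D=\Theta(\varepsilon^{-2})$ and $D\ge1$. Let $w_{\max}$ be its largest weight. Round every weight up to a multiple of $u=\varepsilon w_{\max}/(nm)$. Each cut grows by at most $\varepsilon w_{\max}/n$, and every ordering has value at least $w_{\max}$. So values grow by a factor of at most $1+\varepsilon$.

After dividing by $u$, it remains to find a $(1+\varepsilon)$-approximation for a graph with at most $Dn$ edges and positive integer weights bounded by $n^{O(1)}$. From now on $G$ is this graph and OPT is its optimum.

### 5.1 Frames and Signatures

A *labeling* is a map $\lambda:V\to\{0,\dots,2s\}$ that takes each odd value exactly once. Its *blocks* are the possibly empty sets $B_i=\lambda^{-1}(2i)$, for $0\le i\le s$. An ordering *respects* $\lambda$ if labels never decrease along it.

Every prefix of such an ordering consists of all vertices of label below $2i$ together with a subset of $B_i$, for exactly one $i$. We say that the prefix *belongs to block $i$*. There are $|B_i|+1$ such prefixes. By Proposition 2.2, a best ordering respecting $\lambda$ can be found in time $O^\star(\sum_i2^{|B_i|})$.

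Fix a threshold $\theta$. An edge is *heavy* if its weight exceeds $\theta$, and *light* otherwise. Let $H$ be the spanning subgraph formed by the heavy edges. A heavy edge is *split* if its ends have different labels. A component of $H$ is *pinned* if it contains a split edge or a vertex of odd label, and *floating* otherwise.

The *frame* of $\lambda$ consists of the sequence of vertices of odd label, the set $F$ of split edges, and the labels of the ends of the edges in $F$.

The frame determines the set $Z$ of vertices in pinned components. It also determines $\lambda$ on $Z$. Indeed, labels are constant on each component of $H-F$, and each such component inside $Z$ contains a vertex whose label is recorded. The labelings with a given frame are thus obtained by choosing one even label for each floating component.

The *signature* of $\lambda$ lists three numbers for each block $B_i$:

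- its size $n_i$;
- its *load* $\ell_i$, the total weight of the light edges whose ends $x,y$ can be named so that $\lambda(x)\le2i\le\lambda(y)$;
- its *height* $h_i$, the largest cutwidth of a floating component of $H$ inside $B_i$, or $0$ if there is none.

A labeling *fits* a signature if it has the listed sizes and loads, and its heights are at most the listed ones. Let $I_i$ be the total weight of the light edges with an end in $B_i$. The *error* of $\lambda$ is $\max_iI_i$ for the objective cw, and $\sum_i(n_i+1)I_i$ for the objective la.

The next lemma shows that we need not recover $\lambda$ itself.

**Lemma 5.1.** Let $\pi$ respect $\lambda$. Let $\lambda'$ have the same frame as $\lambda$ and fit the signature of $\lambda$. Then some ordering respecting $\lambda'$ has value at most the value of $\pi$ plus the error of $\lambda$.

*Proof.* Write $f=f_{\rm pin}+f_{\rm fl}+f_{\rm li}$. The three terms count the heavy edges of pinned components, the heavy edges of floating components, and the light edges.

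The set $Z\cap B_i$ is the same for both labelings. Let $z_i$ be its size. The prefixes of $\pi$ belonging to block $i$ have $z_i+1$ distinct intersections with $Z$. Let $c_{i,0},\dots,c_{i,z_i}$ be the values of $f_{\rm pin}$ on them, and let $g_i$ be the smallest of these values.

Construct $\pi'$ as follows. In block $i$, order $Z\cap B_i$ as in $\pi$. At a position where $g_i$ is attained, insert the floating components to which $\lambda'$ gives label $2i$, one after another. Order each of them optimally for the objective, as a subgraph of $H$. Then $\pi'$ respects $\lambda'$.

Consider the prefixes of $\pi'$ belonging to block $i$. On $z_i+1$ of them, $f_{\rm pin}$ takes the values $c_{i,a}$ and $f_{\rm fl}=0$. The other $n_i-z_i$ end with a floating vertex and have $f_{\rm pin}=g_i$.

A light edge that crosses a prefix belonging to block $i$ is counted in the load of that block. Conversely, an edge counted in the load crosses every such prefix unless it has an end in the block. Hence, on prefixes belonging to block $i$,
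$$f_{\rm li}\le\ell_i\ \text{ for }\pi',\qquad f_{\rm li}\ge\ell_i-I_i\ \text{ for }\pi.\tag{3}$$

*Cutwidth.* In block $i$, the ordering $\pi'$ has $f_{\rm pin}+f_{\rm fl}\le b_i$, where $b_i=\max\{\max_ac_{i,a},\,g_i+h_i\}$. We claim that some prefix of $\pi$ in block $i$ has $f_{\rm pin}+f_{\rm fl}\ge b_i$. Each $c_{i,a}$ is attained by definition. If $h_i>0$, then $B_i$ contains a floating component of cutwidth $h_i$. So some prefix in the block has $f_{\rm fl}\ge h_i$, and it also has $f_{\rm pin}\ge g_i$. This proves the claim. By (3), $\mathrm{cw}(\pi')\le\mathrm{cw}(\pi)+\max_iI_i$.

*Linear arrangement.* We sum each of the three terms over all prefixes.

- The sum of $f_{\rm pin}$ in block $i$ equals $\sum_ac_{i,a}+(n_i-z_i)g_i$ for $\pi'$, and is at least this for $\pi$.
- The sum of $f_{\rm fl}$ equals the sum of the optima of the floating components for $\pi'$, and is at least this for $\pi$.
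- By (3), the sum of $f_{\rm li}$ is larger for $\pi'$ by at most $\sum_i(n_i+1)I_i$.

Adding these proves the lemma. ∎

### 5.2 Existence of a Small Frame

Set
$$A=\lceil4D/\varepsilon\rceil,\qquad J=\lfloor(\log n)^{1/4}\rfloor,\qquad J_0=\lceil\sqrt J\,\rceil,\qquad L=\sum_{j=J_0}^J\frac1j=\Theta(\log\log n).$$
Let $k=\mathrm{OPT}$ for the objective cw, and $k=\mathrm{OPT}/n$ for the objective la. For $J_0\le j\le J$, define
$$\theta_j=2^jk/n,\qquad r_j=A2^j,\qquad t_j=\frac{4An}{jL}.$$

Each split edge will cost $O(j)$ bits to guess. The factor $1/j$ in $t_j$ pays for this, and we can afford it because the harmonic series diverges.

**Lemma 5.2.** Let $\pi$ be an optimal ordering. For some $j\in\{J_0,\dots,J\}$ there is a labeling respected by $\pi$, with $s\le r_j$, such that for the threshold $\theta_j$:

1. every block has at most $n/2^j$ vertices;
2. the error is at most $\varepsilon\,\mathrm{OPT}$;
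3. at most $t_j$ heavy edges are split.

*Proof.* Let $\mu(v)=\deg(v)+1$ for the objective cw, where the degree is unweighted, and $\mu(v)=1$ for the objective la. Let $M=\mu(V)\le(2D+1)n$. Let $\kappa(v)$ be the sum of $f$ on the prefix just before $v$ and on the prefix ending with $v$. For cw we have $\kappa(v)\le2k$, and for la we have $\sum_v\kappa(v)=2kn$. In both cases,
$$\sum_v\mu(v)\kappa(v)\le2kM.\tag{4}$$

Give the vertices consecutive half-open subintervals of $[0,M)$, of lengths $\mu(v)$, in the order of $\pi$. Fix $j$ and choose $\xi\in[0,1)$ uniformly at random. Select every vertex whose interval contains one of the points $(a+\xi)M/r_j$, for $0\le a<r_j$. Give the selected vertices the odd labels, in order, and the remaining vertices the even labels between them.

Every block satisfies
$$\mu(B_i)\le M/r_j\le\varepsilon n/2^j.$$
This gives property 1.

For cw, we get $I_i\le\theta_j\,\mu(B_i)\le\varepsilon k$. For la, an empty block has $I_i=0$, and a nonempty block has $n_i+1\le2n/r_j$. Also $\sum_iI_i\le2Dn\theta_j$. The error is therefore at most
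$$4Dn^2\theta_j/r_j=4Dnk/A\le\varepsilon\,\mathrm{OPT}.$$
So properties 1 and 2 hold for every $j$ and every $\xi$.

Let $N_j(v)$ be the number of edges heavier than $\theta_j$ that cross the prefix just before $v$, plus the number that cross the prefix ending with $v$. Every split edge is counted in $N_j(v)$ for some selected $v$. A vertex $v$ is selected with probability at most $r_j\mu(v)/M$. Hence the expected number $E_j$ of split edges satisfies
$$E_j\le\frac{r_j}{M}\sum_v\mu(v)N_j(v)=\frac{An}{kM}\sum_v\mu(v)\,\theta_jN_j(v).$$
The thresholds below the weight of an edge sum to at most twice that weight. Thus $\sum_j\theta_jN_j(v)\le2\kappa(v)$, and (4) gives
$$\sum_jE_j\le4An=\sum_jt_j.$$
Some $j$ therefore has $E_j\le t_j$, and some $\xi$ gives property 3. ∎

### 5.3 Algorithm for Label Completion

> **Label Completion**
> **Input:** The graph $G$, a threshold, a frame with $s\le r_J$, the cutwidth of each floating component, and a signature with entries bounded by $n^{O(1)}$.
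> **Output:** A labeling that has this frame and fits this signature, if one exists.

**Lemma 5.3.** Label Completion can be solved in time $2^{O(Dn/(\log n)^{1/4})}$.

*Proof.* Since $A=O(\varepsilon^{-3})=O(\log\log n)$, we have $\log r_J=O(J)$ and $r_J=n^{o(1)}$. Encode the label of each floating component by $O(J)$ variables. Divide the light edges and the floating components into $O(D\sqrt n)$ groups of at most $\sqrt n$ items each.

For each group, introduce $2(s+1)$ counters of $O(\log n)$ bits and one constraint. The constraint reads these counters and the labels on which the items of the group depend. It checks two conditions:

- each floating component in the group has a label $2i$, with $0\le i\le s$, such that its cutwidth is at most $h_i$;
- the counters equal the contributions of the group to the sizes and loads of the blocks.

One last constraint reads all counters. It checks that they add up to the prescribed sizes and loads, after including the pinned vertices in the sizes.

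The satisfying assignments correspond to the required labelings. Each constraint reads at most $n^{1/2+o(1)}$ variables, and these numbers sum to $O(DnJ)$. Add dummy variables so that there are $N=\Theta(DnJ)$ variables. Proposition 2.4 then decides satisfiability in time $2^{O(DnJ/\sqrt{\log n})}$. Fixing the variables one at a time by unary constraints yields an assignment with $O(N)$ further calls. ∎

### 5.4 The Algorithm

**Theorem 5.4.** On weighted undirected graphs, Cutwidth and Optimal Linear Arrangement admit deterministic $(1+\varepsilon)$-approximations running in time $O^\star(2^{O(n/(\varepsilon^3\log\log n))})$.

*Proof.* After the preprocessing, OPT is a positive integer bounded by $n^{O(1)}$. For every possible value of OPT and every $j\in\{J_0,\dots,J\}$, do the following with the threshold $\theta_j$.

1. Enumerate all candidate frames with $s\le r_j$ and at most $t_j$ split edges. Discard those that are not the frame of a labeling; this is checked by propagating the recorded labels through $H-F$. Also discard those with a floating component on more than $n/2^j$ vertices.
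2. For each remaining frame, compute the cutwidths of the floating components by Proposition 2.2.
3. For each remaining frame and each signature with all $n_i\le n/2^j$, solve Label Completion. If a labeling is returned, compute a best ordering respecting it.

Return the best ordering found.

For correctness, take $j$ and $\lambda$ from Lemma 5.2. One iteration uses the true OPT, this $j$, and the frame and signature of $\lambda$. Label Completion succeeds in that iteration, since $\lambda$ is a solution. By Lemma 5.1, whichever labeling it returns is respected by an ordering of value at most $(1+\varepsilon)\mathrm{OPT}$.

We now bound the running time. For large $n$ we have $t_j\le Dn$. So the number of choices for $F$ is at most $(eDn/t_j)^{t_j}\le(jL)^{t_j}$. The number of candidate frames is therefore at most
$$n^{O(r_j)}\,(jL)^{t_j}\,(2r_j+1)^{2t_j}.$$
Since $j\ge J_0$, both $\log(jL)$ and $\log r_j$ are $O(j)$. As $r_j=n^{o(1)}$, the number of frames is
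$$2^{n^{o(1)}+O(jt_j)}=2^{O(An/L)}=2^{O(n/(\varepsilon^3\log\log n))}.$$

There are $n^{O(r_j)}=2^{n^{o(1)}}$ signatures. Each call to Proposition 2.2 takes time $O^\star(2^{n/2^{J_0}})$. By Lemma 5.3, each instance of Label Completion takes time $2^{O(n/(\varepsilon^2(\log n)^{1/4}))}$. The product of these bounds is within the claimed running time. ∎

Taking $\varepsilon=(\log\log n)^{-1/4}$ gives ratio $1+o(1)$ in time $O^\star(2^{o(n)})$.

## 6 Conclusion

We showed that cutwidth and linear arrangement have approximation schemes below the $2^n$ barrier, even on weighted digraphs. The proof rests on one dichotomy: a prefix just past the middle either belongs to a small family or has many vertices that are cheap to move. On undirected graphs, guessing the boundary of the heavy connected pieces and applying Proposition 2.4 brings the running time down to $2^{o(n)}$.

Our savings vanish as $\varepsilon$ tends to zero, so we do not obtain exact $O^\star((2-\delta)^n)$-time algorithms. That question remains open for all three objectives. It would also be interesting to extend Theorem 5.4 to digraphs, where Proposition 2.3 has no general analogue, and to replace $\log\log n$ in its exponent by a power of $\log n$.
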